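\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}

\DeclareMathOperator{\Expect}{\mathbb E}
\DeclareMathOperator{\Law}{Law}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\CLS}{C_{\textnormal{LS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proofstep}[1]{\medskip\noindent\emph{#1.}\ }

\title{Self-interacting approximation\\
to McKean--Vlasov invariant measures:\\
a short entropy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
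Du, Ren, Suciu and Wang proved that a diffusion driven by its own
exponentially weighted occupation measure has a stationary law close to the
McKean--Vlasov invariant measure when the mean field energy is convex,
and is nearly self-consistent when the energy is concave.
We give a short proof of their theorem, under the same assumptions
and with better constants in the convex case.
It rests on two observations.
First, their entropy estimate follows from a single test function and the
Cauchy--Schwarz inequality, once both variables are perturbed by Gaussian
noises of different sizes.
Second, by the three-point identity for relative entropy,
the estimated entropy is a sum of three non-negative terms,
two of which are the errors to be controlled.
\end{abstract}

\section{Introduction}

In this paper we simplify the proof of a theorem of Du, Ren, Suciu and Wang
\cite{DRSW} on sampling the invariant measure of the McKean--Vlasov dynamics
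\begin{equation}
\label{eq:mkv}
\dd X_t = b\bigl(\Law(X_t), X_t\bigr) \dd t + \dd B_t
\end{equation}
with one particle. Here $B$ is a $d$-dimensional standard Brownian motion
and $-b$ is the intrinsic gradient of an energy
$F(m) = \Phi\bigl(\int \ell \dd m\bigr)$, where $\ell$ takes values in $\R^D$.
Energies of this form arise, for instance, in the training of two-layer
neural networks \cite{HRSS,NWS,Chizat}.

The idea is to replace the law in \eqref{eq:mkv} by an occupation measure
of the trajectory. The resulting self-interacting diffusions were studied
by Bena\"im, Ledoux and Raimond \cite{BLR}, and Du, Jiang and Li \cite{DJL}
showed that they approximate the invariant measure under a monotonicity
condition. The paper \cite{DRSW} lets the particle forget its past at a rate
$\lambda > 0$:
\begin{equation}
\label{eq:si}
\begin{aligned}
\dd X_t &= b(m_t, X_t) \dd t + \dd B_t, \\
\dd m_t &= \lambda (\delta_{X_t} - m_t) \dd t.
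\end{aligned}
\end{equation}
Its main result \cite[Theorem~3]{DRSW} bounds the stationary error of
\eqref{eq:si} by an explicit quantity of order $\sqrt\lambda$,
however strong the interaction.
More recently, Bai, Lauri\`ere, Ren and Wang \cite{BLRW} obtained the same
order for a related dynamics coming from ergodic mean field games,
using reflection coupling and the Lasry--Lions divergence.
They work on the torus with a convex energy, and their result does not
contain that of \cite{DRSW}.

Let $(X,m)$ be stationary for \eqref{eq:si} and put $Y = \int \ell \dd m$.
The proof in \cite{DRSW} first estimates the mean relative entropy $\cE$ of
$\Law(X|Y)$ with respect to the Gibbs measure obtained by freezing $Y$.
This uses a regularity theorem for Fokker--Planck equations
\cite[Theorem~3.1.2]{BKRS} and the lower semicontinuity of a partial Fisher
information.
The passage from $\cE$ to the invariant measure $m_*$ then goes through the
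generator of the measure-valued process, an auxiliary measure,
a duality lemma for functions of two variables,
and a loop of inequalities between a symmetrized entropy,
a Wasserstein distance and the error $v$ in the $Y$ variable.

We keep the quantity $\cE$ and need none of these tools.
To estimate $\cE$, we add a noise of size $\eps^2$ to $X$ and a noise of size
$\eps$ to $Y$. The perturbed law is smooth, so no regularity theory is
required, and the only singular term is bounded by the Cauchy--Schwarz
inequality. To pass from $\cE$ to $m_*$, we observe the exact decomposition
\[
\cE = \Expect H\bigl(\Law(X|Y) \big| m_*\bigr)
+ \Expect H(m_* | \hat m_Y) + 2v,
\]
where $H$ is the relative entropy and $\hat m_Y$ is the frozen Gibbs measure.
For convex $\Phi$ every term is non-negative, and the error bounds can be
read off.

Several ingredients are borrowed.
The statement of the entropy estimate, the relation
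\eqref{eq:orthogonality}, and the arguments for the second and third claims
of the theorem (Steps~2 and~3 below) come from \cite{DRSW};
we prove all of them here.
Testing a smoothed Fokker--Planck equation with the logarithm of its solution
is classical \cite[Chapter~3]{BKRS}, and so is the control of conditional
means by conditional entropies \cite{LRS}.
The three-point identity holds for every Bregman divergence \cite{CT},
and our use of it is a conditional analogue of the entropy sandwich of
Nitanda, Wu and Suzuki \cite{NWS} and Chizat \cite{Chizat}.
The new points are the two-scale smoothing argument and the observation that
stationarity turns the cross term of that identity into $2v$.
The paper \cite{DRSW} also contains a contraction theorem for \eqref{eq:si}.
That is a separate result, which we neither use nor reprove.

\bigskip

Section~\ref{sec:main} states the theorem and compares its constants
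with the original ones. Section~\ref{sec:proof} contains the proof,
apart from an elementary truncation lemma placed in the appendix.

\section{Main result}
\label{sec:main}

We write $\langle f, m\rangle = \int f \dd m$, and
$\lvert w\rvert_Q^2 = w \cdot Qw$ for a positive semi-definite matrix $Q$.
Matrices carry the operator norm, $W_2$ is the quadratic Wasserstein distance,
and $\lVert \mu - \nu\rVert_{\textnormal{TV}}$ is the total mass of
$\lvert\mu - \nu\rvert$.
The following hypotheses are those of \cite[Theorem~3]{DRSW}.

\begin{assu}[Cylindrical energy]
\label{assu:energy}
The function $\ell \in \mathcal C^1(\R^d;\R^D)$ takes values in a closed
convex set $\cK$, and its Jacobian matrix $\nabla\ell$ grows at most linearly.
The function $\Phi \in \mathcal C^2(\R^D)$ has a bounded Hessian, and
\[
b(m,x) = - \nabla\ell(x)^\top \nabla\Phi(\langle \ell, m\rangle).
\]
\end{assu}

\begin{assu}[Log-Sobolev inequality]
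\label{assu:lsi}
For each $y \in \cK$, the formula
$\hat m_y(\dd x) \propto \exp\bigl(-2\nabla\Phi(y)\cdot\ell(x)\bigr)\dd x$
defines a probability measure. There is a constant $\CLS$ such that
\[
H(\mu | \hat m_y) \leqslant \frac{\CLS}{4}
\int \biggl| \nabla \log \frac{\dd\mu}{\dd\hat m_y} \biggr|^2 \dd\mu
\]
for all $y \in \cK$ and all probability measures $\mu$ with a positive
$\mathcal C^1$ density.
\end{assu}

\begin{assu}[Bound on the interaction]
\label{assu:M2}
The function $\Phi$ is convex or concave.
With $A = \nabla^2\Phi$ in the first case and $A = -\nabla^2\Phi$ in the second,
\[
M_2 \coloneqq \sup_{x\in\R^d,\,y\in\R^D}
\bigl\lvert A(y)^{1/2}\nabla\ell(x)\bigr\rvert^2 < \infty.
\]
\end{assu}

A probability measure $P$ on $\R^d \times \mathcal P(\R^d)$ is
\emph{stationary} if \eqref{eq:si} has a solution with $\Law(X_t,m_t) = P$
for all $t \geqslant 0$.
For convex $\Phi$ we denote, as in \cite{DRSW}, by $m_*$ the invariant measure
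of \eqref{eq:mkv} (see \cite{CRW} for its existence and uniqueness)
and set $y_* = \langle \ell, m_*\rangle \in \cK$.
Freezing the law in \eqref{eq:mkv} gives a Langevin diffusion whose only
invariant probability is its Gibbs measure, so
\[
m_* = \hat m_{y_*}.
\]
We use no other property of $m_*$.

\begin{thm}
\label{thm:main}
Under Assumptions~\ref{assu:energy}--\ref{assu:M2}, let $\lambda > 0$ and let
$(X,m)$ be distributed as a stationary measure of \eqref{eq:si}, with
$\Expect\bigl[\lvert X\rvert^4 + \int \lvert x\rvert^4 m(\dd x)\bigr] < \infty$.
Put $Y = \langle\ell,m\rangle$, $\rho^1 = \Law(X)$ and $a = M_2\CLS$.
\begin{enumerate}
\item Let $\Phi$ be convex and $2a\CLS\lambda < 1$. Define
\[
v \coloneqq \Expect\bigl[\bigl(\nabla\Phi(Y) - \nabla\Phi(y_*)\bigr)
\cdot (Y - y_*)\bigr],
\qquad
h \coloneqq \frac{\CLS(D + 2ad)\lambda}{2 - 4a\CLS\lambda}.
\]
Then
\begin{equation}
\label{eq:main}
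v \leqslant \frac{a}{1+2a}\,h, \qquad
W_2^2(\rho^1,m_*) \leqslant \CLS h, \qquad
\lVert\rho^1 - m_*\rVert_{\textnormal{TV}}^2 \leqslant 2h.
\end{equation}
\item Let $\Phi$ be convex and
$M_1 \coloneqq \sup_{x\in\R^d,\,y\in\R^D}\lvert\ell(x)\rvert_{A(y)}^2 < \infty$.
Then, for every $\lambda > 0$, the bounds \eqref{eq:main} hold with
$h' \coloneqq \CLS(D + 2M_1)\lambda/2$ in place of $h$.
\item Let $\Phi$ be concave and put $\hat Y = \langle\ell,\hat m_Y\rangle$.
Then, for every $\lambda > 0$,
\[
-\Expect\bigl[(\hat Y - Y)\cdot\nabla^2\Phi(Y)(\hat Y - Y)\bigr]
\leqslant \frac{M_2\CLS^2 D}{2}\,\lambda.
\]
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with the original statement]
The error in the $Y$ variable is written in \cite{DRSW} as
$\Expect\lvert Y - y_*\rvert_{\bar A(Y)}^2$, where
\begin{equation}
\label{eq:Abar}
\bar A(y) \coloneqq \int_0^1 \nabla^2\Phi\bigl((1-t)y + ty_*\bigr)\dd t.
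\end{equation}
This equals $v$, since
$\nabla\Phi(y) - \nabla\Phi(y_*) = \bar A(y)(y - y_*)$.
Put $\gamma = 1 + 2a\sqrt{a^2+1} \geqslant 1$.
The first claim of \cite[Theorem~3]{DRSW} assumes $48a\gamma\CLS\lambda < 1$
and bounds the three quantities in \eqref{eq:main} by
\[
4a(a^2+1)\tilde h, \quad 2\gamma\CLS\tilde h, \quad 4\gamma\tilde h,
\qquad\text{where}~
\tilde h = \frac{\CLS(D + 24ad)\lambda}{2 - 96a\gamma\CLS\lambda} \geqslant h.
\]
Its second claim has the same prefactors with $h'$ in place of $\tilde h$,
and its third claim is identical to ours.
Theorem~\ref{thm:main} therefore implies all three.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We first write down the relations given by stationarity,
then prove the entropy estimate, and finally deduce the three claims.

The following standard facts will be used.
Relative entropy is convex, is jointly lower semicontinuous under weak
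convergence, and obeys the chain rule \cite{DE}. It also satisfies Pinsker's
inequality $\lVert\mu-\nu\rVert_{\textnormal{TV}}^2 \leqslant 2H(\mu|\nu)$.
For $y \in \cK$, Assumption~\ref{assu:lsi} implies that $\hat m_y$ integrates
$e^{t\lvert x\rvert}$ for all $t$ and satisfies the Poincar\'e inequality with
constant $\CLS/2$ \cite[Chapter~5]{BGLbook}.
It also implies Talagrand's inequality
$W_2^2(\mu,\hat m_y) \leqslant \CLS H(\mu|\hat m_y)$ \cite{OV,BGL}.

\subsection{Equations for the stationary measure}

Introduce the potential
\[
U(x,y) \coloneqq \Phi(y) + \nabla\Phi(y)\cdot\bigl(\ell(x) - y\bigr),
\]
so that $\hat m_y \propto e^{-2U(\cdot,y)}$ and
\[
\nabla_x U = \nabla\ell(x)^\top\nabla\Phi(y), \qquad
\nabla_y U = \nabla^2\Phi(y)\bigl(\ell(x) - y\bigr).
\]
By Assumptions~\ref{assu:energy} and~\ref{assu:M2}, the matrix
$\nabla^2\Phi(y)\nabla\ell(x)$ is bounded.
Hence $\nabla U$ is continuous and grows at most linearly in $(x,y)$.
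In particular, for a fixed $y_0 \in \cK$, the difference $U(x,y) - U(x,y_0)$
and its gradient in $y$ are $O(1+\lvert x\rvert)$, locally uniformly in $y$.
Since $\hat m_{y_0}$ has all exponential moments, dominated convergence shows
that
\[
G(y) \coloneqq -\frac12 \log \int e^{-2U(x,y)} \dd x
\]
is finite and $\mathcal C^1$ on $\R^D$.
Thus $y \mapsto \hat m_y$ is continuous in total variation on $\cK$,
by Scheff\'e's lemma, and
\begin{equation}
\label{eq:grad-G}
\nabla G(y) = \nabla^2\Phi(y)\bigl(\langle\ell,\hat m_y\rangle - y\bigr),
\qquad y \in \cK.
\end{equation}

Put $Z = (X,Y)$ and $R = \ell(X) - Y$.
As $\ell$ grows at most quadratically, $Z$ and $R$ are in $L^2$.
As $\cK$ is closed and convex, $Y \in \cK$.
Along a stationary solution of \eqref{eq:si}, the process
$Y_t = \langle\ell,m_t\rangle$ satisfies
\[
\dd X_t = -\nabla_x U(X_t,Y_t)\dd t + \dd B_t, \qquad
\dd Y_t = \lambda\bigl(\ell(X_t) - Y_t\bigr)\dd t.
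\]
It\^o's formula gives, for $u \in \mathcal C_c^\infty(\R^{d+D})$,
\begin{equation}
\label{eq:stationary}
\Expect\Bigl[\frac12\Delta_x u(Z) - \nabla_x U(Z)\cdot\nabla_x u(Z)
+ \lambda R\cdot\nabla_y u(Z)\Bigr] = 0.
\end{equation}
In the same way, the equation for $Y_t$ gives
\begin{equation}
\label{eq:orthogonality}
\Expect[R\cdot\nabla\varphi(Y)] = 0
\end{equation}
for $\varphi \in \mathcal C_c^\infty(\R^D)$.
By Lemma~\ref{lem:truncation} in the appendix, \eqref{eq:orthogonality} holds
for every $\varphi \in \mathcal C^1(\R^D)$ with $\nabla\varphi(Y) \in L^2$.

\subsection{Estimate of the conditional entropy}

Let $\rho_y$ be the conditional law of $X$ given $Y = y$, and define
\[
\cE \coloneqq \Expect H(\rho_Y | \hat m_Y), \qquad
I \coloneqq \Expect[R\cdot\nabla_y U(Z)] = \Expect[R\cdot\nabla^2\Phi(Y)R].
\]

\begin{prop}
\label{prop:entropy}
We have $\cE \leqslant \CLS(D + 2I)\lambda/2$. In particular, $\cE$ is finite.
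\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Write $\lVert\cdot\rVert$ for the $L^2$ norm of a random vector.
Let $(N,N')$ be a standard Gaussian vector in $\R^d \times \R^D$,
independent of $Z$. For $\eps \in (0,1)$, put
\[
Z_\eps = (X_\eps,Y_\eps) \coloneqq (X + \eps^2 N,\; Y + \eps N').
\]
Then $Z_\eps$ has a smooth positive density $p$.
Differentiating the Gaussian kernel gives the usual formulas for the score:
\[
S \coloneqq \nabla_x\log p(Z_\eps) = -\eps^{-2}\Expect[N|Z_\eps], \qquad
S' \coloneqq \nabla_y\log p(Z_\eps) = -\eps^{-1}\Expect[N'|Z_\eps].
\]
In particular, $S$ and $S'$ are in $L^2$.

Apply \eqref{eq:stationary} to the translates of
$u \in \mathcal C_c^\infty(\R^{d+D})$ and average over the noise.
Since $\Expect[\Delta_x u(Z_\eps)] = -\Expect[S\cdot\nabla_x u(Z_\eps)]$
by integration by parts, we get
\[
\Expect\Bigl[\Bigl(\frac12 S + \nabla_x U(Z)\Bigr)\cdot\nabla_x u(Z_\eps)\Bigr]
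= \lambda\Expect[R\cdot\nabla_y u(Z_\eps)].
\]
Lemma~\ref{lem:truncation} allows us to take $u = \log p + 2U$.
With $w \coloneqq S + 2\nabla_x U(Z_\eps)$, the result is
\begin{equation}
\label{eq:tested}
\frac12\lVert w\rVert^2
= \Expect\bigl[\bigl(\nabla_x U(Z_\eps) - \nabla_x U(Z)\bigr)\cdot w\bigr]
+ 2\lambda\Expect[R\cdot\nabla_y U(Z_\eps)]
+ \lambda\Expect[R\cdot S'].
\end{equation}
As $\eps \to 0$, we have $\nabla U(Z_\eps) \to \nabla U(Z)$ in $L^2$
by dominated convergence.
So the first two terms on the right are $o(1)\lVert w\rVert$
and $2\lambda I + o(1)$.

For the last term, put $R_\eps = \ell(X_\eps) - Y_\eps$ and
$N'' = N' - \Expect[N'|Z_\eps]$.
The vector $R$ is independent of $N'$, whereas $R_\eps$ is a function of
$Z_\eps$ and is therefore orthogonal to $N''$. Hence
\[
\Expect[R\cdot S']
= \eps^{-1}\Expect[R\cdot N'']
= \eps^{-1}\Expect[(R - R_\eps)\cdot N'']
\leqslant \eps^{-1}\lVert R - R_\eps\rVert\,\lVert N''\rVert.
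\]
Here $\lVert N''\rVert \leqslant \lVert N'\rVert = \sqrt D$.
Moreover $R - R_\eps = \eps N' + \ell(X) - \ell(X + \eps^2N)$ has norm at most
$\eps\sqrt D + O(\eps^2)$, by the linear growth of $\nabla\ell$.
Thus $\Expect[R\cdot S'] \leqslant D + O(\eps)$, and \eqref{eq:tested} yields
\begin{equation}
\label{eq:fisher}
\limsup_{\eps\to0}\,\lVert w\rVert^2 \leqslant 2(D + 2I)\lambda.
\end{equation}

The log-Sobolev inequality is only assumed on $\cK$, so let $\Pi$ be the
nearest-point projection onto $\cK$.
Since $\lvert\Pi Y_\eps - Y\rvert \leqslant \eps\lvert N'\rvert$, the vector
$\tilde w \coloneqq S + 2\nabla_x U(X_\eps,\Pi Y_\eps)$ satisfies
$\lVert\tilde w - w\rVert \to 0$, again by dominated convergence.
Given $Y_\eps = y$, the density of $X_\eps$ is proportional to $p(\cdot,y)$.
Applying Assumption~\ref{assu:lsi} for $\hat m_{\Pi y}$ to this density and
integrating in $y$, we find
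\[
H\bigl(\Law(Z_\eps) \bigm| \hat m_{\Pi y}(\dd x)\Law(Y_\eps)(\dd y)\bigr)
\leqslant \frac{\CLS}{4}\lVert\tilde w\rVert^2.
\]
The map $y \mapsto \hat m_{\Pi y}$ is continuous in total variation, so the two
measures on the left converge weakly to $\Law(Z)$ and
$\hat m_y(\dd x)\Law(Y)(\dd y)$.
The relative entropy of these limits is $\cE$.
Lower semicontinuity and \eqref{eq:fisher} finish the proof.
\end{proof}

\subsection{Deducing the three claims}

Let $Q$ be one of the matrices $A(y')$, $y' \in \R^D$, or an average of them.
Assumption~\ref{assu:M2} gives
$\nabla\ell^\top Q\nabla\ell \leqslant M_2\,\mathrm{Id}$, whence
\begin{equation}
\label{eq:lipschitz}
\lvert\ell(x) - \ell(x')\rvert_Q^2 \leqslant M_2\lvert x - x'\rvert^2.
\end{equation}
Integrating against an optimal coupling and using Jensen's and Talagrand's
inequalities, we obtain, for $y \in \cK$ and $\mu$ with finite second moment,
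\begin{equation}
\label{eq:transport}
\lvert\langle\ell,\mu - \hat m_y\rangle\rvert_Q^2
\leqslant M_2W_2^2(\mu,\hat m_y) \leqslant aH(\mu|\hat m_y).
\end{equation}
The function $\Phi$ is convex in the first two steps below
and concave in the third.

\proofstep{Step 1: Decomposition of $\cE$}
Put $\theta(y) = \nabla\Phi(y) - \nabla\Phi(y_*)$ and
$\cE_* = \Expect H(\rho_Y|m_*)$.
Since $\theta$ is a gradient of linear growth, \eqref{eq:orthogonality} gives
$\Expect[\theta(Y)\cdot R] = 0$, that is,
\begin{equation}
\label{eq:v}
v = \Expect\bigl[\theta(Y)\cdot\bigl(\ell(X) - y_*\bigr)\bigr]
= \Expect\bigl[\theta(Y)\cdot\langle\ell,\rho_Y - m_*\rangle\bigr].
\end{equation}
For $y \in \cK$, the function $\log(\dd m_*/\dd\hat m_y)$ equals
$2\theta(y)\cdot\ell$ up to an additive constant, and its mean under $m_*$ is
$H(m_*|\hat m_y)$. Integrating it against $\rho_y$ gives the three-point identity
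\[
H(\rho_y|\hat m_y) = H(\rho_y|m_*) + H(m_*|\hat m_y)
+ 2\theta(y)\cdot\langle\ell,\rho_y - m_*\rangle
\]
for $\Law(Y)$-almost every $y$. Taking expectations and using \eqref{eq:v},
we get
\begin{equation}
\label{eq:decomposition}
\cE = \cE_* + \Expect H(m_*|\hat m_Y) + 2v \geqslant \cE_* + 2v.
\end{equation}
Recall from \eqref{eq:Abar} that $\theta(y) = \bar A(y)(y - y_*)$ and
$v = \Expect\lvert Y - y_*\rvert_{\bar A(Y)}^2 \in [0,\infty)$.
The Cauchy--Schwarz inequality in \eqref{eq:v}, followed by
\eqref{eq:transport} with $Q = \bar A(Y)$, gives
$v \leqslant \sqrt{v}\sqrt{a\cE_*}$, so $v \leqslant a\cE_*$.
Also $H(\rho^1|m_*) \leqslant \cE_*$ by convexity of the entropy.
From \eqref{eq:decomposition} and the inequalities of Talagrand and Pinsker,
we conclude that
\begin{equation}
\label{eq:by-entropy}
v \leqslant \frac{a}{1+2a}\,\cE, \qquad
W_2^2(\rho^1,m_*) \leqslant \CLS\cE, \qquad
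\lVert\rho^1 - m_*\rVert_{\textnormal{TV}}^2 \leqslant 2\cE.
\end{equation}

\proofstep{Step 2: Bound on $I$ and the first two claims}
For any $y_0 \in \R^D$, the field $A(y)(y - y_0)$ is the gradient of
$\nabla\Phi(y)\cdot(y - y_0) - \Phi(y)$.
By \eqref{eq:orthogonality}, the cross term vanishes when we expand the square
of $\ell(X) - y_0 = R + (Y - y_0)$:
\[
\Expect\lvert\ell(X) - y_0\rvert_{A(Y)}^2
= I + \Expect\lvert Y - y_0\rvert_{A(Y)}^2 \geqslant I.
\]
The choice $y_0 = 0$ gives $I \leqslant M_1$, so $\cE \leqslant h'$ by
Proposition~\ref{prop:entropy}. With \eqref{eq:by-entropy}, this is the second
claim.

Now choose $y_0 = \ell(\bar x)$, where $\bar x$ is the mean of $m_*$.
By \eqref{eq:lipschitz}, \eqref{eq:by-entropy} and the Poincar\'e inequality,
\[
I \leqslant M_2\Expect\lvert X - \bar x\rvert^2
\leqslant 2M_2\biggl(W_2^2(\rho^1,m_*)
+ \int\lvert x - \bar x\rvert^2 m_*(\dd x)\biggr)
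\leqslant a(2\cE + d).
\]
Proposition~\ref{prop:entropy} then gives
$2\cE \leqslant \CLS(D + 2ad + 4a\cE)\lambda$.
As $\cE$ is finite and $2a\CLS\lambda < 1$, this means $\cE \leqslant h$,
and the first claim follows from \eqref{eq:by-entropy}.

\proofstep{Step 3: The third claim}
For concave $\Phi$ we have $I \leqslant 0$, so
$\cE \leqslant \CLS D\lambda/2$.
Put $\bar R = \Expect[R|Y]$. Then
$\bar R - (\hat Y - Y) = \langle\ell,\rho_Y - \hat m_Y\rangle$, and
\eqref{eq:transport} gives
\[
\Expect\bigl\lvert\bar R - (\hat Y - Y)\bigr\rvert_{A(Y)}^2
\leqslant a\cE \leqslant \frac{M_2\CLS^2D}{2}\,\lambda.
\]
Since $\bar R \in L^2$ and $A$ is bounded, this and \eqref{eq:grad-G} show that
$\nabla G(Y) = -A(Y)(\hat Y - Y)$ is in $L^2$.
Thus \eqref{eq:orthogonality} applies to $G$ and yields
$\Expect[\bar R\cdot A(Y)(\hat Y - Y)] = 0$.
The left side of the last display therefore equals
$\Expect\lvert\bar R\rvert_{A(Y)}^2 + \Expect\lvert\hat Y - Y\rvert_{A(Y)}^2$.
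Dropping the first summand proves the claim.
\qed

\appendix

\section{A lemma on truncation}

\begin{lem}
\label{lem:truncation}
Let $\xi$ and $\zeta$ be random vectors in $\R^n$, with $\xi \in L^2$.
If $\Expect[\xi\cdot\nabla u(\zeta)] = 0$ for all
$u \in \mathcal C_c^\infty(\R^n)$, then the same holds for all
$u \in \mathcal C^1(\R^n)$ with $\nabla u(\zeta) \in L^2$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:truncation}]
By mollification, the identity holds for compactly supported
$\mathcal C^1$ functions.
Take $\chi \in \mathcal C_c^\infty(\R^n;[0,1])$ equal to $1$ near the origin,
and put $u_k(z) = k\chi(z/k^2)\arctan\bigl(u(z)/k\bigr)$.
Then $\nabla u_k \to \nabla u$ pointwise and
$\lvert\nabla u_k\rvert \leqslant \lvert\nabla u\rvert
+ \frac{\pi}{2k}\sup\lvert\nabla\chi\rvert$.
Dominated convergence gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLRW}
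Y.~Bai, M.~Lauri\`ere, Z.~Ren and S.~Wang.
Self-fictitious-play for potential monotone ergodic mean-field games.
arXiv:2608.15258, 2026.

\bibitem{BGLbook}
D.~Bakry, I.~Gentil and M.~Ledoux.
\emph{Analysis and geometry of Markov diffusion operators}.
Springer, 2014.

\bibitem{BLR}
M.~Bena\"im, M.~Ledoux and O.~Raimond.
Self-interacting diffusions.
\emph{Probab. Theory Relat. Fields}, 122(1):1--41, 2002.

\bibitem{BGL}
S.~G. Bobkov, I.~Gentil and M.~Ledoux.
Hypercontractivity of Hamilton--Jacobi equations.
\emph{J. Math. Pures Appl.}, 80(7):669--696, 2001.

\bibitem{BKRS}
V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner and S.~V. Shaposhnikov.
\emph{Fokker--Planck--Kolmogorov equations}.
American Mathematical Society, 2015.

\bibitem{CRW}
F.~Chen, Z.~Ren and S.~Wang.
Uniform-in-time propagation of chaos for mean field Langevin dynamics.
arXiv:2212.03050.

\bibitem{CT}
G.~Chen and M.~Teboulle.
Convergence analysis of a proximal-like minimization algorithm using Bregman
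functions.
\emph{SIAM J. Optim.}, 3(3):538--543, 1993.

\bibitem{Chizat}
L.~Chizat.
Mean-field Langevin dynamics: exponential convergence and annealing.
\emph{Trans. Mach. Learn. Res.}, 2022.

\bibitem{DJL}
K.~Du, Y.~Jiang and J.~Li.
Empirical approximation to invariant measures for McKean--Vlasov processes:
mean-field interaction vs self-interaction.
\emph{Bernoulli}, 29(3):2492--2518, 2023.

\bibitem{DRSW}
K.~Du, Z.~Ren, F.~Suciu and S.~Wang.
Self-interacting approximation to McKean--Vlasov long-time limit:
a Markov chain Monte Carlo method.
arXiv:2311.11428, 2023. Numbering follows the revised version.

\bibitem{DE}
P.~Dupuis and R.~S. Ellis.
\emph{A weak convergence approach to the theory of large deviations}.
Wiley, 1997.

\bibitem{HRSS}
K.~Hu, Z.~Ren, D.~\v{S}i\v{s}ka and \L.~Szpruch.
Mean-field Langevin dynamics and energy landscape of neural networks.
\emph{Ann. Inst. Henri Poincar\'e, Probab. Stat.}, 57(4):2043--2065, 2021.

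\bibitem{LRS}
T.~Leli\`evre, M.~Rousset and G.~Stoltz.
Long-time convergence of an adaptive biasing force method.
\emph{Nonlinearity}, 21(6):1155--1181, 2008.

\bibitem{NWS}
A.~Nitanda, D.~Wu and T.~Suzuki.
Convex analysis of the mean field Langevin dynamics.
\emph{Proc. Mach. Learn. Res.}, 151:9741--9757, 2022.

\bibitem{OV}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the logarithmic
Sobolev inequality.
\emph{J. Funct. Anal.}, 173(2):361--400, 2000.

\end{thebibliography}

\end{document}
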